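\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\sO{\mathcal O}\def\sC{\mathcal C}\def\sV{\mathcal V}\def\sje{\mathcal{JE}}
\def\pd{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Schottky problem for Jacobian elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $H$ is a polarized integral variation of Hodge structure of weight $2$, with Hodge numbers $(h,N,h)$, on a quasi-projective variety of dimension $N$. Assume that the general tangent space is spanned by $N$ tensors of rank one, whose images are independent and whose kernels are distinct points of a smooth non-degenerate curve of genus $q$ and degree $h+q-1$ in $\P^{h-1}$. Shepherd-Barron showed that Jacobian elliptic surfaces give such variations. We prove the converse when $h\ge q+3$ and $N\ge 2h+2q+2$.
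\begin{enumerate}
\item $H_\Q$ is the primitive cohomology of a family of Jacobian elliptic surfaces. For $N=10h+8(1-q)$ this characterizes their period locus, up to Hecke translation.
\item For $q=0$ the existence of the curve amounts to the Yukawa coupling having the least rank allowed by Castelnuovo's lemma.
\item There is also a purely local characterization, which uses neither a lattice nor an algebraic base.
\end{enumerate}
The main step is to construct, from the period map alone, a second order differential operator on the curve. It turns out to be the Picard--Fuchs operator.
\end{abstract}

\section{Introduction}

The Schottky problem for a class of varieties is to say, in terms of Hodge theory, which subvariety of the period space is swept out by their periods. For surfaces with $p_g\ge2$ this subvariety is an integral manifold of Griffiths' distribution, and one can hope to recognize it by its tangent spaces. Shepherd-Barron \cite{SB1} determined these tangent spaces for Jacobian elliptic surfaces, that is, elliptic surfaces with a specified section. In this paper we show that his necessary conditions are sufficient.

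Suppose that $H$ is a variation of Hodge structure of weight $2$ on $S$, with Hodge numbers $(h,N,h)$. Write $F=F^2$ and let
$$\theta:T_S\to\Hom(F,F^1/F)$$
be the derivative of the period map.

\begin{definition}
$H$ is \emph{of Schiffer type}, and of genus $q$, at $s\in S$ if the following hold.
\begin{enumerate}
\item[(S1)] $T_sS$ has a basis $v_1,\dots,v_N$ such that $\theta(v_a)=u_a\otimes e_a$, where $0\ne u_a\in F_s^\vee$ and $(e_a)$ is a basis of $F^1_s/F_s$.
\item[(S2)] The points $[u_a]\in\P^{h-1}$ are distinct and lie on a smooth connected non-degenerate curve $C_s$ of genus $q$ and degree $h+q-1$.
\end{enumerate}
\end{definition}

Throughout the paper we assume that
\begin{equation}\label{num}
h\ge q+3\quad\text{and}\quad N\ge 2h+2q+2.
\end{equation}

Let $\sje^{ss}$ be the stack of Jacobian elliptic surfaces $X\to C$ of geometric genus $h$ and irregularity $q$ whose singular fibres are of type $I_1$ and whose classifying morphism has reduced ramification divisor $Z\subset C$. By \cite[\S\S2, 4]{SB1} it is smooth of dimension $N=10h+8(1-q)$ and the primitive cohomology is of Schiffer type on it. The curve is the canonical image of $X$ and the points are those of $Z$. For this $N$ the second inequality of (\ref{num}) reads $4h\ge 5q-3$. So (\ref{num}) is the range of the generic Torelli theorem of \cite{SB1}, less the boundary case $4h=5q-4$.

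We write $H^2_{prim}(X)$ for the orthogonal complement of the zero section and of all components of fibres. Our main result is the following.

\begin{theorem}[Schottky]\label{main}
Suppose that $H$ is a polarized integral variation of Hodge structure on a smooth connected quasi-projective variety $S$, and that $H$ is of Schiffer type and genus $q$ on a non-empty open subset.
\begin{enumerate}
\item Over a dense Zariski open subset of $S$ there are a family of Jacobian elliptic surfaces $X_s\to C_s$, with non-constant $j$-invariant, and an isomorphism
$$H_\Q\cong H^2_{prim}(X_s,\Q)$$
of variations of Hodge structure. It multiplies the polarization by a positive rational number.
\item If $N=10h+8(1-q)$ then this family dominates a component of $\sje^{ss}$.
\item If, in addition, $H_\Z$ is unimodular and the monodromy is irreducible on $H_\Z/\ell H_\Z$ for every prime $\ell$, then the isomorphism can be taken to be an isometry of integral variations.
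\end{enumerate}
\end{theorem}

So, up to translation by rational similitudes, the components of the period locus are the only algebraic integral manifolds of Schiffer type with these invariants. Such translations preserve the hypothesis, and the purpose of (3) is to remove them. Compare \cite{Lo} for the monodromy of elliptic surfaces.

When $q=0$ the curve can be eliminated from the statement. The \emph{Yukawa coupling} is the map $\Sym^2T_S\to\Sym^2F^\vee$ that sends $vv'$ to $\langle\theta(v)\,\cdot\,,\theta(v')\,\cdot\,\rangle$.

\begin{corollary}\label{cast}
Let $h\ge3$ and $N=10h+8$. Suppose that $H$ is a polarized integral variation on a smooth connected quasi-projective $S$, and that on a non-empty open set (S1) holds with the $[u_a]$ in linearly general position. Then the generic rank of the Yukawa coupling is at least $2h-1$. Equality holds if and only if $H_\Q$ is generically the primitive cohomology of a family of Jacobian elliptic surfaces over $\P^1$ that dominates their moduli.
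\end{corollary}

Behind these results is a local one. By a \emph{germ} we mean a complex vector space $H$ with a non-degenerate symmetric form, together with a holomorphic family of isotropic subspaces $F_s$ over a small polydisc $(S,0)$ whose first derivatives lie in $F^1=F^\perp$. Write $Z=\sum[u_a]$, let $K$ be the canonical bundle of $C=C_s$ and put $L=\sO_C(1)\otimes K^{-1}$.

\begin{theorem}[Local Schottky]\label{local}
Suppose given a germ that is everywhere of Schiffer type and genus $q$.
\begin{enumerate}
\item A finite jet of the germ at $s$ determines a canonical self-adjoint differential operator $D_s:L^{-1}\to K\otimes L$ of order at most $2$, with poles only on $Z$. Its symbol is a holomorphic section $\Delta_s$ of $L^2\otimes K^{-1}(Z)$.
\item Suppose that $\Delta_0$ has only simple zeros, none on $Z$. Then the solutions of the $D_s$ form an isomonodromic family of $SL_2$ local systems $V$ on the complement of $(\Delta_s=0)$. There is a flat isomorphism $H\cong H^1(C,j_*V)$ that takes $F$ to $H^0(C,K\otimes L)$.
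\item Let $N=10h+8(1-q)$. The germ is an $O(H)$-translate of the period germ at a point of $\sje^{ss}$ if and only if the single operator $D_0$ is, up to a non-zero constant, the Picard--Fuchs operator of such a surface.
\end{enumerate}
\end{theorem}

Here is an outline of the proofs.
\begin{enumerate}
\item The rank one directions give co-ordinates on $S$ in which the period map satisfies Lam\'e's equations for orthogonal nets (Section \ref{prelim}).
\item Quadratic interpolation lifts the co-ordinate vector fields to commuting meromorphic vector fields on the family of curves (Section \ref{schiffer}).
\item The second Lam\'e equation becomes a residue identity on $C$. By Serre duality it is exactly the condition for the existence of $D$ (Section \ref{operator}).
\item For an algebraic variation, $D$ has Zariski dense monodromy $V$ and $H=H^1(C,j_*V)$ (Section \ref{system}).
\item Every Galois conjugate of $V$ is a variation of Hodge structure whose Picard--Fuchs operator is $D$. So $V$ is defined over $\Z$ (Section \ref{surfaces}).
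\end{enumerate}

The closest earlier results are the necessary conditions found by Shepherd-Barron. These are the local and variational Schottky theorems of \cite{SB1}, the asymptotic period relations of \cite{SB2} and the ``ecliptic equation'' of \cite{SB3}. The last is essentially the middle pair of equations in (\ref{frame}) below, for actual surfaces. Quadratic interpolation through $Z$ is also taken from \cite{SB1}. Cox and Donagi \cite{CD} observed that a single tangent space does not determine the surface, so higher derivatives must enter. Carlson and Toledo \cite{CT} showed that generic integral manifolds of dimension $h^{1,1}$ move in infinite-dimensional families, and Robles \cite{R} characterized certain homogeneous variations by their characteristic forms.

Our model is the theorem of Lie and Wirtinger on double translation hypersurfaces, along with the use of Castelnuovo's lemma in web geometry \cite{CG}. The vector fields of Section \ref{schiffer} are a form of the systems of Gibbons and Tsarev \cite{GT}, whose relation to diagonal metrics is studied in \cite{GLR} and \cite{KK}. For the description of the cohomology of an elliptic surface by its Picard--Fuchs operator see \cite{St}. Section \ref{surfaces} depends on the classification of rank $2$ local systems in \cite{CS} and \cite{LPT}.

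\begin{remark}
Our criteria concern variations, not individual Hodge structures, and we claim nothing outside the range (\ref{num}). When $(h,q)=(2,0)$ the curve is all of $\P^{h-1}$, so that it imposes no condition.
\end{remark}

\section{Preliminaries on curves and rank one tensors}\label{prelim}

Until the end of Section \ref{operator} we fix a germ of Schiffer type. Put
$$d=h+1-q=\deg L,\qquad m=h+q-1=\deg C.$$
Then (\ref{num}) says that $m\ge 2q+2$ and $N\ge 2m+4$. We use three facts about line bundles on a smooth curve of genus $q$.
\begin{enumerate}
\item[(C1)] If $\deg A\ge 2q$ and $\deg B\ge 2q+1$ then $H^0(A)\otimes H^0(B)\to H^0(A\otimes B)$ is surjective \cite[Theorem 6]{Mu}.
\item[(C2)] A complete linear system of degree at least $2q+2$ gives a projectively normal embedding whose ideal is generated by quadrics \cite{Mu}, \cite{SD}. By Riemann--Roch, no three points of the curve are collinear.
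\item[(C3)] If $\deg M\ge 4q+3$ then $H^0(M)\otimes H^0(M)\to H^0(M\otimes J^2M)$ is surjective, where $J^2M$ is the bundle of $2$-jets.
\end{enumerate}
For (C3), filter $M\otimes J^2M$ with quotients $M^2\otimes K^k$, $k=0,1,2$. It is enough that the Gaussian maps of these orders be surjective. For $k=0$ this is (C1). By \cite[Theorem 1.7]{BEL} the $k$th Gaussian map of two line bundles is surjective if each has degree at least $(k+1)(q+1)$ and the sum of the degrees is at least $(k+1)(2q+2)+2q-1$.

The determinant of $v\mapsto\theta(v)\omega$ is proportional to $\prod u_a(\omega)$. So the points $[u_a]$, and with them the lines $\C v_a$ and $\C e_a$, vary holomorphically. Since $N>2m$, the quadrics through $Z$ are the quadrics through $C_s$. By (C2) they form a vector bundle $I$ on $S$ and cut out a smooth family $\pi:\sC\to S$. We write $a$ for the point $[u_a]$ and $Z_a$ for the section that it describes.

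Fix an isotropic complement $G$ to $F^1$ in $H$. The pairing identifies each $F_s^\vee$ with $G$, so that $u_a\in G$. Call a section $\omega$ of $F$ \emph{constant} if it is constant as a linear form on $G$. Let $\eta_a$ be the lift of $e_a$ to $F^1\cap G^\perp$.

\begin{lemma}
After rescaling, $\langle\eta_a,\eta_b\rangle$ is the identity matrix and $v_a=\pd_a=\pd/\pd t_a$ for co-ordinates $t_1,\dots,t_N$ on $S$. There are functions $\beta_{ab}$, for $a\ne b$, such that, for constant $\omega$,
\begin{equation}\label{frame}
\begin{gathered}
\pd_a\omega=u_a(\omega)\eta_a,\qquad \pd_b\eta_a=\beta_{ab}\eta_b,\\
\pd_a\eta_a=-u_a-\sum_{c\ne a}\beta_{ca}\eta_c,\qquad \pd_au_b=\beta_{ab}u_a.
\end{gathered}
\end{equation}
For distinct $a,b,c$ they satisfy Lam\'e's equations
\begin{equation}\label{lame}
\pd_b\beta_{ac}=\beta_{ab}\beta_{bc},\qquad
\pd_a\beta_{ab}+\pd_b\beta_{ba}+\sum_{c\ne a,b}\beta_{ca}\beta_{cb}=0.
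\end{equation}
\end{lemma}

\begin{proof}
Derivatives of a constant $\omega$ lie in $F^1\cap G^\perp$, so $v_a\omega=u_a(\omega)\eta_a$. The expression $\langle v_a\omega,v_b\omega'\rangle=-\langle v_bv_a\omega,\omega'\rangle$ is symmetric in $a$ and $b$. Therefore
$$\langle\eta_a,\eta_b\rangle(u_a\otimes u_b-u_b\otimes u_a)=0.$$
So the $\eta_a$ are orthogonal, and we make them orthonormal.

Let $a,b,c$ be distinct and let $k$ be the coefficient of $v_b$ in $[v_a,v_c]$. Pairing $[v_a,v_c]\omega$ with $\eta_b$ gives
$$\langle v_a\eta_c,\eta_b\rangle u_c-\langle v_c\eta_a,\eta_b\rangle u_a=ku_b.$$
No three of the points are collinear, so all three coefficients vanish. In particular, the $v_a$ with $a\ne b$ span an involutive distribution. Take $t_b$ to be a first integral of it and rescale the $v_a$.

Now $\pd_b\eta_a$ lies in $G^\perp=G\oplus\bigoplus\C\eta_c$. Its component in $G$ is found by differentiating $\langle\eta_a,\omega\rangle=0$. Its other components follow from the vanishing just proved and from orthonormality. This gives the middle two equations of (\ref{frame}). The remaining equations follow by comparing coefficients in the mixed second derivatives of $\omega$ and of $\eta_a$.
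\end{proof}

\begin{lemma}\label{scalar}
\begin{enumerate}
\item An endomorphism of $F_s^\vee$ that has every $u_a$ as an eigenvector is a scalar.
\item An endomorphism of $H$ that preserves every $F_s$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the endomorphism is diagonalizable. If it is not a scalar then $Z$ lies in two hyperplanes, contrary to $N>2m$. In (2) it preserves $F^1$ and commutes with $\theta$, so it preserves each $\ker u_a$ and is a scalar on $F$. By (\ref{frame}), $H$ is spanned by the derivatives of sections of $F$.
\end{proof}

\section{Schiffer variations from the derivative of the period map}\label{schiffer}

Let $\widehat\sC\subset S\times(G-\{0\})$ be the cone over $\sC$. We regard sections of $\sO(k)$ as homogeneous functions on $\widehat\sC$, so that they have values at the points $u_b$.

\begin{proposition}
For each $a$ there is a unique $\varphi_a\in H^0(C,\sO(1)(2a))$ such that $\varphi_a(u_b)=\beta_{ab}$ for all $b\ne a$. The meromorphic vector field $\delta_a$ whose components along $S$ and $G$ are $\pd_a$ and $\varphi_au_a$ is tangent to $\widehat\sC$.
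\end{proposition}

\begin{proof}
For a section $Q$ of $I$ let $\ell_Q$ be the linear form obtained by differentiating $Q$ in the direction $u_a$. By (C2) these forms make up $H^0(\sO(1)(-2a))$. Differentiating $Q(u_b)=0$ gives
\begin{equation}\label{quad}
(\pd_aQ)(u_b)+\beta_{ab}\ell_Q(u_b)=0\qquad(b\ne a).
\end{equation}
Put $Z'=Z-a$ and regard $\beta=(\beta_{ab})_b$ as a section of $\sO(1)|_{Z'}$. By Serre duality $\varphi_a$ exists if $\sum_{b\in Z'}\Res_b(\beta\gamma)=0$ for every $\gamma\in H^0(K(-1)(Z'-2a))$.

By (\ref{quad}) and the residue theorem this holds when $\gamma=\ell_Q\chi$ with $\chi\in H^0(K(-2)(Z'))$. The two factors are sections of bundles of degrees $m-2\ge 2q$ and $2q-3-2m+N\ge 2q+1$, so such products span, by (C1). Thus $\varphi_a$ exists. It is unique, and so holomorphic in $s$, because $N-1>m+2$.

Finally, $\delta_aQ=\pd_aQ+\varphi_a\ell_Q$ is a holomorphic section of $\sO_C(2)$ that vanishes on $Z'$. So it is zero.
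\end{proof}

The field $\delta_a$ commutes with dilations. So it gives a meromorphic lift of $\pd_a$ to $\sC$, together with an action on sections of $\sO(1)$. By (\ref{frame}) it is tangent to the section $u_b$ if $b\ne a$. Therefore
\begin{equation}\label{value}
(\delta_ag)(u_b)=\pd_a(g(u_b))\qquad\text{if $b\ne a$ and $g$ is regular at $b$.}
\end{equation}
Define $\iota:F^1\to H^0(C,\sO(1)(2Z))$ by $\iota(\omega)=\omega$ for $\omega\in F$ and $\iota(\eta_a)=\varphi_a$. Then
\begin{equation}\label{char}
\delta_a\omega=\iota(\pd_a\omega)\qquad\text{for every section $\omega$ of $F$.}
\end{equation}

\begin{remark}\label{unique}
In particular $\delta_a\omega=\pd_a\omega$ for sections $\omega$ of $\ker u_a$. This characterizes $\delta_a$ among first order operators that lift $\pd_a$, since $\ker u_a$ has rank at least $2$. So $\delta_a$ and $\iota$ are independent of $G$.
\end{remark}

Let $\delta_a$ act on $K$ by the Lie derivative, and so on $L^{-1}=K(-1)$. On relative $1$-forms we have $\Res_b\delta_a=\pd_a\Res_b$ for all $a,b$.

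Near $Z_a$ trivialize $\sO(1)$ by a section of $F$ that takes the value $1$ at $u_a$. Take a fibre co-ordinate $z$ that vanishes on $Z_a$ and corresponds to another section of $F$. A prime will denote $\pd/\pd z$. Write
$$\varphi_a=-\lambda z^{-2}+\mu z^{-1}+\cdots,\qquad \delta_a=\pd_a+\nu\pd_z+w\quad\text{on }\sO(1).$$
Applying (\ref{char}) to $1$ and $z$ gives, modulo holomorphic functions,
\begin{equation}\label{polar}
w\equiv\varphi_a,\qquad \nu\equiv-z\varphi_a\equiv\lambda/z.
\end{equation}
It follows that $\delta_ag\equiv g(u_a)\varphi_a$ for every holomorphic section $g$ of $\sO(1)$. On $L^{-1}$ we have $\delta_a=\pd_a+\nu\pd_z+\nu'-w$, and these coefficients have at most simple poles.

\begin{lemma}\label{comm}
$\delta_b\varphi_a=\beta_{ab}\varphi_b$ if $a\ne b$, and the $\delta_a$ commute.
\end{lemma}

\begin{proof}
By what was just said, $\delta_b\varphi_a-\beta_{ab}\varphi_b$ is regular at $b$, so it is a section of $\sO(1)(2a)$. It vanishes at each $c\ne a,b$, by (\ref{value}) and (\ref{lame}). Since $N-2>m+2$, it is zero. For constant $\omega$ we then have
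$$\delta_a\delta_b\omega=\beta_{ab}u_a(\omega)\varphi_b+\beta_{ba}u_b(\omega)\varphi_a,$$
which is symmetric in $a$ and $b$.
\end{proof}

\section{Recovering a differential operator}\label{operator}

Put $M=L^{-1}(Z)$ and $W=H^0(C,M)$. For a germ $f$ of $M$ at $a$ define $y_a(f)$ by
$$\Res_a(fg)=y_a(f)g(u_a)\qquad\text{for all regular germs $g$ of $\sO(1)$.}$$
By Serre duality, $f\mapsto(y_a(f))$ identifies $W$ with the space of linear relations $\sum y_au_a=0$. So $\dim W=N-h\ge5$. Put
$$\psi_a=\delta_a\varphi_a+\sum_{c\ne a}\beta_{ca}\varphi_c,\qquad \Psi f=\sum_ay_a(f)\psi_a\quad(f\in W).$$
By (\ref{frame}) we can also write
\begin{equation}\label{intr}
\Psi f=\sum y_a(f)\,\delta_a\iota(\eta_a)-\iota\Big(\sum y_a(f)\,\pd_a\eta_a\Big).
\end{equation}
The right-hand side is unchanged if $\pd_a$ is rescaled, or if $\eta_a$ is replaced by any other lift of $\pm e_a$. So $\Psi$ is canonical.

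\begin{theorem}\label{exist}
There is a unique meromorphic differential operator $D:L^{-1}\to\sO(1)$ on $C$, of order at most $2$, such that $Df=\Psi f$ for all $f\in W$. It is self-adjoint and is holomorphic outside $Z$.
\end{theorem}

\begin{proof}
An operator of order at most $2$ is determined by its values on three independent sections. This gives uniqueness, and also holomorphic dependence on $s$.

Fix $b\in Z$. For germs $f,g$ of $M$ at $b$ put $p(f)=\Res_b(f\varphi_b)$, $r(f)=\Res_b(f\delta_b\varphi_b)$ and
$$B_b(f,g)=y_b(f)r(g)+r(f)y_b(g)-p(f)p(g)+k_by_b(f)y_b(g),$$
where $k_b=\sum_{c\ne b}\beta_{cb}^2$. The form $B_b$ is symmetric.

\begin{lemma}\label{res}
If $f\in W$ and $g$ is any germ of $M$ at $b$ then $\Res_b(g\Psi f)=B_b(f,g)$.
\end{lemma}

\begin{proof}
The section $\psi_b-\delta_b\varphi_b$ is regular at $b$, with value $k_b$. For $a\ne b$ the section $\psi_a-\beta_{ba}\varphi_b$ is regular at $b$. By (\ref{value}) and the second Lam\'e equation its value is
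$$\pd_a\beta_{ab}+\sum_{c\ne a,b}\beta_{ca}\beta_{cb}=-\pd_b\beta_{ba}.$$
Hence $\Res_b(g\Psi f)$ equals
$$y_b(f)\big(r(g)+k_by_b(g)\big)+p(g)\sum_{a\ne b}y_a(f)\beta_{ba}-y_b(g)\sum_{a\ne b}y_a(f)\pd_b\beta_{ba}.$$
The residue theorem for $f\varphi_b$ and $f\delta_b\varphi_b$ shows that the two sums are $-p(f)$ and $-r(f)$.
\end{proof}

\begin{lemma}\label{jet}
$B_b$ is induced by a linear form on the stalk of $M\otimes J^2M$ at $b$ that depends only on a finite jet.
\end{lemma}

\begin{proof}
Write $f=\sum_{i\ge-1}f_iz^i$, and similarly for $g$. By (\ref{polar}), $\delta_b\varphi_b=3\lambda^2z^{-4}+\cdots$. So
\begin{equation}\label{top}
B_b(f,g)=\lambda^2(3f_{-1}g_3-f_1g_1+3f_3g_{-1})+(\text{terms $f_ig_j$ with $i+j<2$}).
\end{equation}
Regard $B_b$ as a linear form on $(z_1z_2)^{-1}\C[[z_1,z_2]]$. We must show that it kills the multiples of $e=(z_1-z_2)^3/z_1z_2$. It kills $e$ and $(z_1+z_2)e$ because they are antisymmetric. On $(z_1-z_2)e$ its value is $\lambda^2(3-6+3)=0$. Multiples of higher degree are killed by (\ref{top}).
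\end{proof}

By Lemma \ref{jet}, $B_b$ is the residue pairing with a principal part at $b$ of the bundle $(M\otimes J^2M)^\vee\otimes K$. This is the bundle of operators $M\to\sO(1)(-Z)$ of order at most $2$. By Lemma \ref{res} and the residue theorem, $\sum_bB_b$ vanishes on $W\otimes W$. Since $\deg M=N-d\ge 4q+4$, it vanishes on $H^0(M\otimes J^2M)$, by (C3). So Serre duality provides a global operator $D$, holomorphic outside $Z$, such that
\begin{equation}\label{DB}
\Res_b(gDf)=B_b(f,g)\qquad\text{for all germs $f,g$ of $M$ at $b$.}
\end{equation}
For $f\in W$, Lemma \ref{res} now shows that $Df-\Psi f$ is a holomorphic section of $\sO(1)(-Z)$, so it is zero. Since $B_b$ is symmetric, the adjoint of $D$ also satisfies (\ref{DB}). So it too agrees with $\Psi$ on $W$, and equals $D$.
\end{proof}

\begin{proposition}\label{inv}
$\delta_b\psi_a=\beta_{ba}\psi_b$ if $a\ne b$, and $D$ commutes with every $\delta_b$.
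\end{proposition}

\begin{proof}
By Lemma \ref{comm} and the first Lam\'e equation,
$$\delta_b\psi_a=\beta_{ba}\psi_b+\Big(\pd_a\beta_{ab}+\pd_b\beta_{ba}+\sum_{c\ne a,b}\beta_{ca}\beta_{cb}\Big)\varphi_b,$$
and the bracket vanishes.

Let $f$ be a section of $W$ over $S$ with $y_b(f)=0$. Then $\delta_bf$ has at most a simple pole at $b$, so it lies in $W$. By (\ref{value}), $y_a(\delta_bf)=\pd_by_a(f)$ for $a\ne b$. Differentiating $\sum y_a(f)u_a=0$ then gives $y_b(\delta_bf)=\sum_{a\ne b}y_a(f)\beta_{ba}$. Hence $\delta_b\Psi f=\Psi\delta_bf$. So $\delta_bD-D\delta_b$, which is an operator of order at most $2$ along the fibres, kills at least four independent sections. Therefore it is zero.
\end{proof}

Locally $Df=(\sigma f')'+\rho f$. Comparing leading coefficients in $\delta_aD=D\delta_a$ gives
\begin{equation}\label{sig}
\pd_a\sigma+\nu\sigma'+(2w-3\nu')\sigma=0.
\end{equation}
Likewise, any operator $\rho_0$ of order zero that commutes with $\delta_a$ satisfies
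\begin{equation}\label{rho}
\pd_a\rho_0+\nu\rho_0'+(2w-\nu')\rho_0=0.
\end{equation}

Say that $a$ is of \emph{type} $2$, $1$ or $0$ according to the order of the pole of $\varphi_a$ along $Z_a$.

\begin{lemma}\label{types}
Near a general point of $Z_a$ the following hold.
\begin{enumerate}
\item In type $2$, $\sigma=\lambda^2z^{-1}+\cdots$ and $Dz^i=\lambda^2i(i-2)z^{i-3}+\cdots$.
\item In type $1$, if $\sigma\not\equiv0$ then $\nu(0)=-2\mu$, $\sigma=4\mu^2z+\cdots$ and $Dz^i=\mu^2(4i^2-1)z^{i-1}+\cdots$. If $\sigma\equiv0$ then $Dz^i=-\mu^2z^{i-1}+\cdots$.
\item In type $0$, both $\sigma$ and $\rho$ vanish on $Z_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of Laurent coefficients, (\ref{DB}) reads
$$B_a(z^i,z^j)=-ij\,\sigma_{1-i-j}+\rho_{-1-i-j}\qquad(i,j\ge-1).$$
For fixed $i+j\ge0$ the product $ij$ takes at least two values, so both coefficients are determined. Then (1) follows from (\ref{top}). In type $0$ the form $B_a$ is a multiple of $f_{-1}g_{-1}$, which gives (3).

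In type $1$ only terms with $i+j\le0$ occur. Those with $i+j=0$ are
$$\mu(\mu-\nu(0))(f_{-1}g_1+f_1g_{-1})-\mu^2f_0g_0.$$
So $\rho=-\mu^2z^{-1}+\cdots$ and $\sigma=\mu(2\mu-\nu(0))z+\cdots$. If $\sigma$ has finite order $k\ge1$ then (\ref{sig}) gives $k\nu(0)+2\mu=0$. This is incompatible with $\nu(0)=2\mu$, so $k=1$.
\end{proof}

So $\sigma$ defines a holomorphic section $\Delta$ of $L^2\otimes K^{-1}(Z)$, and Theorem \ref{local}(1) is proved. If $\Delta\ne0$ then
\begin{equation}\label{deg}
\deg\Delta=N+2d-2q+2=\dim H+4-4q.
\end{equation}

Next we relate $D$ to $H$. Write a section of $H\otimes\sO_S$ as $\alpha=\omega+\sum x_a\eta_a+\sum y_au_a$, with $\omega\in F$, and call
$$\tilde\alpha=\omega+\sum x_a\varphi_a-\sum y_a\psi_a$$
a \emph{representative} of $\alpha$.

\begin{lemma}\label{rep}
Two representatives of $\alpha$ differ by an element of $D(W)$. For each $b$ there is a representative $\tilde\alpha$ such that $\delta_b\tilde\alpha$ represents $\pd_b\alpha$.
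\end{lemma}

\begin{proof}
The first statement is Theorem \ref{exist}. For the second take $y_b=0$, which is possible because the other $u_a$ span $G$. Then compare (\ref{frame}) with (\ref{char}), Lemma \ref{comm}, the definition of $\psi_b$ and Proposition \ref{inv}.
\end{proof}

\begin{proposition}\label{V}
Suppose that $\Delta\ne0$. Let $\Sigma$ be its reduced zero locus and put $C^0=C-Z-\Sigma$.
\begin{enumerate}
\item The sections of $L^{-1}$ killed by $D$ and by all $\delta_a$ form an $SL_2$ local system $V$ on $\sC-\Sigma$.
\item At a simple zero of $\Delta$ outside $Z$ its monodromy is unipotent and non-trivial. At a point of type $1$ both eigenvalues are $-1$.
\item $\alpha\mapsto\tilde\alpha$ induces a flat map $\iota:H\to H^1(C^0,V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Away from $Z$ the flows of the $\delta_a$ identify $(\sC,L,D)$ locally with a product. So $V$ is a local system of rank $2$ outside $Z\cup\Sigma$. The Wronskian $\sigma(fg'-f'g)$ is a flat symplectic form on it.

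At a point of $Z_a-\Sigma$ we have $\lambda\ne0$. The fields $z\delta_a$ and $\delta_b$, for $b\ne a$, are holomorphic there and act holomorphically on $L^{-1}$. They define a smooth foliation transverse to $Z_a$. By Frobenius' theorem there are a first integral $t$ and a generator $\epsilon$ of $L^{-1}$ killed by all these fields. Sections of $V$ have the form $g(t)\epsilon$, and a small loop around $Z_a$ can be drawn in a leaf. So $V$ extends across $Z_a$. This proves (1).

The exponents of $D$ in the two cases of (2) are $(0,0)$ and $\pm1/2$. For (3), the Stein property of $C^0$ gives
$$H^1(C^0,V)=H^0(C^0,\sO(1))/DH^0(C^0,L^{-1}),$$
where the sections are holomorphic. The Gauss--Manin connection is induced by the $\delta_b$, so Lemma \ref{rep} applies.
\end{proof}

\section{The local system attached to an algebraic variation}\label{system}

In this section and the next $H$ is as in Theorem \ref{main}. The Hodge bundles and the connection are algebraic \cite{Sch} and (S1), (S2) are constructible conditions, so they hold on a Zariski open set. By Remark \ref{unique} and (\ref{intr}), the family $\sC$, the lifts of vector fields and the operator $D$ are algebraic over such a set.

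We shall freely shrink $S$ and replace it by finite \'etale covers. Thus $Z$, and any other relative divisor that arises, will consist of disjoint sections.

We use the following results of Deligne \cite[4.2]{De1}, \cite[1.12--1.13]{De2}. The local system of a polarizable integral variation is semi-simple, and so is the Lie algebra of its algebraic monodromy group. Each irreducible complex constituent carries a polarizable complex variation, unique up to shift. The original variation is a direct sum of shifts of these.

\begin{lemma}\label{irr}
$H_\C$ is irreducible under every subgroup of finite index in $\pi_1(S)$. In particular, its monodromy group is not solvable.
\end{lemma}

\begin{proof}
Otherwise, on a finite cover, there is a non-trivial flat idempotent that preserves the Hodge decomposition. This contradicts Lemma \ref{scalar}. The last statement follows from the Lie--Kolchin theorem.
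\end{proof}

\begin{lemma}
No point of $Z$ is of type $0$. In particular $D\ne0$.
\end{lemma}

\begin{proof}
Suppose that $a$ is of type $0$. Then $\varphi_a\in F$, and $\xi=\eta_a-\varphi_a$ is the unique lift of $e_a$ that $\iota$ kills. For $b\ne a$ we have $\pd_b\xi\in F$ and $\iota(\pd_b\xi)=\delta_b\iota(\xi)=0$. So $\xi$ depends only on $t_a$. It is globally defined up to sign, so the span of its values is invariant under monodromy and is therefore all of $H$.

If another point $b$ were of type $0$, its vector $\xi_b(t_b)$ would be orthogonal to every value of $\xi(t_a)$. This is impossible, so $D\ne0$ by Lemma \ref{types}. The leading coefficient of $D$ vanishes on $Z_a$, so (\ref{sig}) or (\ref{rho}) gives $\nu(0)=0$. That is, $\delta_a$ is tangent to $Z_a$, and so $\pd_au_a\in\C u_a$.

Let a dot denote $\pd_a$. For constant $\omega$,
$$\langle\dot\xi,\omega\rangle=-u_a(\omega),\qquad \langle\ddot\xi,\omega\rangle=-\dot u_a(\omega)-u_a(\omega)\langle\dot\xi,\eta_a\rangle.$$
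So $\zeta=\ddot\xi-g\dot\xi$ lies in $F^1$ for some function $g$. For $b\ne a$,
$$0=\pd_b\langle\zeta,\omega\rangle=(\pd_bg)u_a(\omega)+\langle\zeta,\eta_b\rangle u_b(\omega).$$
Hence $\zeta$ depends only on $t_a$ and is orthogonal to these $\eta_b$. Then $\zeta-\langle\zeta,\xi\rangle\xi$ is a section of $F$ that depends only on $t_a$. It is killed by every $u_b$ with $b\ne a$, so it vanishes. Thus $\xi(t_a)$ satisfies a scalar linear equation of order $2$ and its values span at most a plane. This is a contradiction.
\end{proof}

\begin{proposition}\label{inj}
$\Delta\ne0$, and $\iota:H\to H^1(C^0,V)$ is injective.
\end{proposition}

\begin{proof}
Let $P$ be the zero locus in $C-Z$ of the leading coefficient of $D$, and put $C^0=C-Z-P$. By (\ref{sig}) and (\ref{rho}) the $\delta_a$ are tangent to $P$. Suppose that the proposition is false. Then either $D$ has order zero or, by Lemma \ref{irr}, $\iota=0$. In both cases every representative has the form $\tilde\alpha=Df$ with $f$ holomorphic on $C^0$. Locally on $S$ we can take $f$ holomorphic in $s$.

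For $p\in P$ let $E_p$ be the space of germs $f$, holomorphic on a punctured disc at $p$, such that $Df$ is holomorphic at $p$, modulo holomorphic germs. Transport along the $\delta_a$ makes $\pi_1(S)$ act on $E_p$, through automorphisms of the germ $(C,p,L,D)$.

\begin{lemma}
$\pi_1(S)$ acts on $E_p$ through a solvable group.
\end{lemma}

\begin{proof}
If $D$ has order zero then the order of the pole gives an invariant complete flag in $E_p$. Otherwise an automorphism that is trivial on $(C,p)$ acts on $L$ by $\pm1$. So it is enough to consider the group of germs $\gamma$, fixing $p$, that preserve the projective structure defined by $D$. These satisfy
$$R(\gamma)\gamma'^2+\{\gamma,z\}=R,$$
where the meromorphic function $R$ is the Schwarzian derivative of a ratio of solutions.

Let $\gamma=z+cz^{k+1}+\cdots$ with $c\ne0$ and $k\ge1$, and compare lowest terms. If $R$ has a pole of order $n>2$ then $2k+2=n$. If $R=R_0z^{-2}+\cdots$, where $R_0$ may be zero, then $k^2=1-2R_0$. So $k$ is determined, and $\gamma\mapsto c$ embeds the subgroup where $\gamma'(0)=1$ into $\C$.
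\end{proof}

Let $E$ be the quotient of $\bigoplus E_p$ by the image of the global solutions of $D$ on $C^0$. Sending $\alpha$ to the singular parts of $f$ gives a well defined map $H\to E$.

This map is flat. Indeed, let $\alpha$ be flat and take $\tilde\alpha$ as in Lemma \ref{rep}. Then $\delta_bf$ lies in $W$ modulo global solutions. After altering $f$ by a family of global solutions we can assume that $\delta_bf\in W$. So the singular parts of $f$ along $P$ are constant in $t_b$.

By Lemma \ref{irr}, the map $H\to E$ is therefore zero. So a non-zero $\omega\in F_s$ equals $Df$ with $f$ holomorphic on $C-Z$. By Lemma \ref{types}, $D$ has at worst regular singularities on $Z$, so $f$ is meromorphic there. The formulae for $Dz^i$ show that $f$ has no poles. But $H^0(C,L^{-1})=0$, a contradiction.
\end{proof}

Write $IH^1(V)=H^1(C,j_*V)$, where $j$ is the inclusion of $C-\Sigma$. It is a subspace of $H^1(C^0,V)$, and the quotient embeds in a sum of local systems of rank at most $2$, one for each puncture. So $H\subset IH^1(V)$. If $V_p$ denotes the local invariants at $p$, then
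\begin{equation}\label{euler}
\dim IH^1(V)=4q-4+\sum_{p\in\Sigma}(2-\dim V_p)+2\dim H^0(C^0,V).
\end{equation}
Let $n$ be the number of points of $\Sigma$. Since $\dim H\ge14$, it follows that
\begin{equation}\label{hyp}
2q-2+n\ge5.
\end{equation}

\begin{theorem}\label{dense}
\begin{enumerate}
\item $\Delta$ has a simple zero.
\item The monodromy of $V$ on $C-\Sigma$ is Zariski dense in $SL_2$.
\item $H_\C=IH^1(V)$. Moreover $\dv\Delta=\Sigma_1+2\Sigma_2$, with $\Sigma=\Sigma_1\sqcup\Sigma_2$, and $V_p=0$ for $p\in\Sigma_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If not, then $n\le\frac12\deg\Delta$ and, by (\ref{deg}),
$$3q-3+n\le N/2+m\le N-2.$$
So a general fibre $T$ of $S\to\mathcal M_{q,n}$ has dimension at least $2$. After shrinking $T$ and taking a finite cover, the pair $(\sC,\Sigma)$ is a product over $T$. Then $\pi_1(T)$ acts on $IH^1(V)$ through the centralizer in $SL_2$ of the monodromy on $C-\Sigma$. So the Lie algebra $\mathfrak m$ of the algebraic monodromy group of $H|_T$ is $0$ or $\mathfrak{sl}_2$.

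By the theorem of the fixed part \cite{Sch}, the Higgs field of $H|_T$ kills every $\mathfrak m$-invariant tensor. So it takes values in $\mathfrak m$. But its image is an abelian subalgebra of dimension $\dim T\ge2$, a contradiction.

(2) Zeros of $\Delta$ on $Z$ are double, by Lemma \ref{types}. So the monodromy contains a non-trivial unipotent element, and it is enough to prove irreducibility. An invariant line would be unique, so it would extend to a rank one subsystem $\chi\subset V$ on $\sC-\Sigma$. This is unramified at the simple zeros of $\Delta$. Then every constituent of $H^1(C^0,\chi^{\pm1})$ has rank at most
$$2q+\tfrac12\deg\Delta=h+2+N/2<\dim H.$$
But $H$ is such a constituent.

(3) By (2), (\ref{euler}) and (\ref{deg}),
$$\dim IH^1(V)\le 4q-4+\sum_p\min(2,\operatorname{ord}_p\Delta)\le 4q-4+\deg\Delta=\dim H.$$
So equality holds throughout.
\end{proof}

\section{Recovering the surfaces}\label{surfaces}

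Put $Y=\sC-\Sigma$. The combination of \cite[Theorem 2]{CS} and \cite[Theorem A]{LPT} gives the following alternative for a Zariski dense $SL_2$ local system on a smooth quasi-projective variety. Either it factors projectively through an orbicurve, or it is the pull back of a tautological local system on a polydisc Shimura stack. In the second case it is a constituent of the $H^1$ of a family of abelian varieties.

\begin{proposition}\label{const}
$V$ is a constituent of a polarizable integral variation of Hodge structure on $Y$.
\end{proposition}

\begin{proof}
It is enough to prove this on a finite \'etale cover $Y'$ of a dense open subset of $Y$. Indeed, we can then push forward and take the rational isotypic component that contains $V$. As a local system this extends to $Y$, and so the variation extends too \cite{Sch}.

We can therefore assume that $V=\phi^*V_B$ on $Y'$, where $\phi:Y'\to B$ is a morphism to a smooth curve and is topologically a fibre bundle. Since $\pi_*V=0$, the map $\iota$ is a non-zero element of
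$$H^0(S,R^1\pi_*V\otimes H^\vee)=H^1(Y,V\otimes\pi^*H^\vee).$$
Its pull back to $Y'$ is non-zero, because the image of $\pi_1(Y')$ has finite index in $\pi_1(Y)$.

By Theorem \ref{dense}(2), $\phi$ is not constant on the fibres of $\pi$. So every component of a general fibre of $\phi$ dominates $S$, and Lemma \ref{irr} gives $\phi_*\pi^*H^\vee=0$. Hence
$$H^0(B,V_B\otimes R^1\phi_*\pi^*H^\vee)=H^1(Y',V\otimes\pi^*H^\vee)\ne0.$$
Since $V_B$ is irreducible and self-dual, it embeds in $R^1\phi_*\pi^*H^\vee$. By \cite{Sa} this local system is, after shrinking $B$, a graded-polarizable variation of mixed Hodge structure. It has a lattice, coming from $H_\Z$. So $V_B$ is a constituent of one of its weight-graded pieces.
\end{proof}

In particular, the traces of the monodromy of $V$ are algebraic integers and its local monodromies are quasi-unipotent.

\begin{proposition}\label{conj}
Let $V^\tau$ be the conjugate of $V$ by an automorphism $\tau$ of $\C$. Then $V^\tau$ carries a polarizable complex variation of type $(1,0)+(0,1)$, whose Picard--Fuchs operator is a constant multiple of $D$. Consequently $V^\tau\cong V$.
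\end{proposition}

\begin{proof}
By Proposition \ref{const}, $V^\tau$ carries a polarizable complex variation. Since $H$ is defined over $\Q$, Theorem \ref{dense} gives $H_\C\cong IH^1(V^\tau)$. The right-hand side is a variation of Hodge structure \cite{Z}. By irreducibility, the isomorphism respects the Hodge structures up to shift.

If $V^\tau$ had only one Hodge type then $H$ would have only two. So we can take $V^\tau$ to be of type $(1,0)+(0,1)$, and then there is no shift. We compare the two descriptions of $H$ in four steps.

\medskip\noindent\emph{Step 1: the Hodge filtration.}
Let $\sV$ be the extension of $V^\tau\otimes\sO_Y$ to $\sC$ whose residues have eigenvalues in $[0,1)$, and let $A\subset\sV$ be the Hodge subbundle. By Theorem \ref{dense}(3), $\det\sV=\sO(-\Sigma_2)$. So, if $L_\tau=A(\Sigma_2)$, then $\sV/A=L_\tau^{-1}$. Let
$$\Theta:A\to L_\tau^{-1}\otimes\Omega^1_\sC(\log\Sigma)$$
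be the Higgs field and $\kappa$ its restriction to the fibres of $\pi$. Thus $\kappa$ is a section of $K\otimes L_\tau^{-2}(\dv\Delta)$. It is non-zero because $V^\tau$ is irreducible on the fibres.

At a point of $\Sigma_1$ the limit mixed Hodge structure has types $(0,0)$ and $(1,1)$. So $A$ is transverse there to the image of the residue, and $\kappa$ does not vanish on $\Sigma_1$. The filtered logarithmic de Rham complex computes the Hodge filtration \cite{Z}, and gives
$$F=H^0(C,K\otimes L_\tau),\qquad F^1/F=H^0(C,\operatorname{coker}\kappa).$$
Hence $\kappa$ has $N$ zeros, and $\deg L_\tau=d$ by (\ref{deg}). The same complex gives
$$\theta(v)\omega=\pm\,\omega\,\Theta(\tilde v)\bmod\kappa,$$
where $\tilde v$ is any local lift of $v$ that is tangent to $\Sigma$.

\medskip\noindent\emph{Step 2: the vector fields.}
The expression $\delta_a^\tau=\tilde\pd_a-\Theta(\tilde\pd_a)/\kappa$ defines the unique meromorphic lift of $\pd_a$ that is killed by $\Theta$. Let $P_a\le\dv\kappa$ be its polar divisor as a section of $T_\sC(-\log\Sigma)$. By Step 1,
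$$\ker u_a=H^0(C,K\otimes L_\tau(-P_a)).$$
Since $K\otimes L_\tau$ is very ample, $P_a$ is a single point.

As a section of $T_\sC(-\log\Sigma)$, the field $\delta_a$ has polar divisor exactly $a$. In type $2$ this is (\ref{polar}). In type $1$ it holds because $a\in\Sigma$ and $\nu(0)\ne0$. So $\delta_a-\delta_a^\tau$ is a section of $T_C(-\Sigma+a+P_a)$, which has negative degree by (\ref{hyp}). Therefore $\delta_a^\tau=\delta_a$ as vector fields, $P_a=a$ and $\dv\kappa=Z$.

\medskip\noindent\emph{Step 3: the line bundles.}
The bundles $\sO(1)$ and $K\otimes L_\tau$ define two maps of degree $m$ from $C$ to $\P^{h-1}$, and both send $a$ to $[u_a]$. The corresponding $2\times2$ minors have degree $2m<N$, so they vanish. Thus the maps coincide, and $L_\tau=L$ compatibly with the two descriptions of $F$.

The connection on $\sV$ preserves $A$ in the direction $\delta_a^\tau$, so $\delta_a^\tau$ acts on $K\otimes L$. We claim that this is the action of $\delta_a$. Let $\omega$ be a section of $\ker u_a$. The Lie derivative $\delta_a^\tau\omega$ represents the class $\pd_a\omega$. The contraction of $\omega$ with $\Theta(\tilde\pd_a)/\kappa$ is holomorphic, so Cartan's formula shows that $\delta_a^\tau\omega\in H^0(C,A\otimes K(\Sigma))$. This space injects into $H^1(C^0,V^\tau)$. So $\delta_a^\tau\omega=\pd_a\omega$, and the claim follows from Remark \ref{unique}.

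\medskip\noindent\emph{Step 4: the operators.}
Outside $Z$ a local section $f$ of $L^{-1}=\sV/A$ has a unique lift $\tilde f$ to $\sV$ whose derivative $\nabla\tilde f$ along the fibres lies in $A\otimes K(\Sigma)$. The Picard--Fuchs operator is $D^\tau f=\nabla\tilde f$. It is self-adjoint, it commutes with the $\delta_a$ and its symbol is $\pm1/\kappa$. The sections killed by $D^\tau$ and the $\delta_a$ form $V^\tau$. On $\Sigma_1$ the residue of $\nabla\tilde f$ vanishes, by the transversality in Step 1. So $D^\tau:L^{-1}\to K\otimes L$ is holomorphic outside $Z$.

The symbols of $D^\tau$ and $D$ both have divisor $\dv\Delta-Z$ and satisfy (\ref{sig}). So their ratio is a constant $c$. Then $D^\tau-cD$ is self-adjoint of order at most $1$, hence of order $0$. That is, it is a meromorphic section $\rho_0$ of $K\otimes L^2$, holomorphic outside $Z$.

Suppose that $\rho_0\ne0$, and let $k$ be its order along $Z_a$. By (\ref{rho}) we have $\lambda(k-1)=0$ in type $2$ and $2\mu(1-k)=0$ in type $1$. So $\rho_0$ is holomorphic and vanishes on $Z$. But $\deg(K\otimes L^2)=2h<N$. Hence $D^\tau=cD$.
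\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first dispose of the covers of $S$. Since $D$, $V$ and $\iota$ are canonical, they are defined over a dense open subset of the original $S$. There Proposition \ref{conj} and irreducibility on the fibres give $V^\tau\cong V\otimes\pi^*\epsilon$, where $\epsilon$ is a character of finite order. Then $H_\C\cong H_\C\otimes\epsilon$. By Lemma \ref{irr} and Schur's lemma, $\epsilon$ is trivial.

So the traces of the monodromy of $V$ lie in $\Z$. The $\Q$-span of the monodromy group is then a quaternion algebra, and its $\Z$-span is an order. The algebra contains a non-zero nilpotent element, by Theorem \ref{dense}(1), so it is $M_2(\Q)$. Hence the monodromy group is conjugate into $SL_2(\Z)$.

By uniqueness, the Hodge structure on $V$ descends from the cover, is compatible with the real structure and is polarized by the determinant. So $V$ is the first cohomology of a family of elliptic curves over $Y$. After shrinking $S$, the relatively minimal models form a smooth family of Jacobian elliptic surfaces $X_s\to C_s$. Their $j$-invariant is non-constant because $\kappa\ne0$.

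Now $H^2_{prim}(X_s,\Q)=IH^1(V_\Q)$. This and $H_\Q$ are absolutely irreducible local systems that are isomorphic over $\C$, so they are isomorphic over $\Q$. By irreducibility the isomorphism preserves the Hodge structures and rescales the polarizations. This proves (1).

Suppose that $N=10h+8(1-q)$. Then $\dim H=b_2(X_s)-2$, so every fibre is irreducible. The nodal fibres lie over $\Sigma_1$ and the cuspidal ones over $\Sigma_2$. In terms of the Weierstrass coefficients $g_k\in H^0(L^k)$, the form $\kappa$ is a constant multiple of
$$(2g_4\,dg_6-3g_6\,dg_4)/(g_4^3-27g_6^2).$$
So $Z$ is the divisor of the numerator, which vanishes at any cuspidal fibre. Such a fibre would therefore lie over a point of type $1$. But its monodromy has order $6$, contrary to Proposition \ref{V}(2).

So $X_s$ lies in $\sje^{ss}$. The map $S\to\sje^{ss}$ is an immersion, since $\theta$ is injective, and both spaces have dimension $N$. This proves (2).

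Under the hypothesis of (3) every invariant lattice in $H_\Q$ is a rational multiple of $H_\Z$. So we can rescale the isomorphism to identify $H_\Z$ with $H^2_{prim}(X_s,\Z)$. Both lattices are unimodular, so it is then an isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cast}]
The proof that the $e_a$ are orthogonal used only that the $[u_a]$ are distinct. So the image of the Yukawa coupling is spanned by the $u_a^2$, and its rank is the number of conditions that $Z$ imposes on quadrics. By Castelnuovo's lemma \cite[Chapter 4, \S3]{GH}, a set of at least $2h+1$ points in linearly general position in $\P^{h-1}$ imposes at least $2h-1$ conditions, with equality exactly when it lies on a rational normal curve. Now apply Theorem \ref{main} with $q=0$. The converse follows from \cite{SB1}.
\end{proof}

\section{The local Schottky problem}

We return to a germ, and finish the proof of Theorem \ref{local}. Part (1) was proved in Section \ref{operator}.

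\begin{proof}[Proof of Theorem \ref{local}(2)]
Every point of $Z$ is of type $2$, with $\lambda\ne0$. Proposition \ref{V} gives $V$ and the flat map $\iota$. At a point of $\Sigma$ we have $Dz^i=ci^2z^{i-1}+\cdots$ with $c\ne0$.

Suppose that $\tilde\alpha=Df$ on $C^0$. This formula and Lemma \ref{types} show that $f$ is holomorphic on $\Sigma$ and has at most simple poles on $Z$. So $f\in W$, and $\alpha$ has the representative $0$. Since $\psi_a$ and $\varphi_a$ have poles of exact orders $4$ and $2$ at $a$, it follows that $\alpha=0$. So $\iota$ is injective.

The same formulae show that a single-valued solution of $D$ is holomorphic, so $H^0(C^0,V)=0$. They also show that holomorphic sections of $\sO(1)$ lie locally in the image of $D$. So $\iota(F)\subset IH^1(V)$, and differentiation gives $\iota(H)\subset IH^1(V)$. The dimensions agree, by (\ref{euler}) and (\ref{deg}).
\end{proof}

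\begin{proof}[Proof of Theorem \ref{local}(3)]
Suppose that $D_0$ is proportional to the Picard--Fuchs operator of a surface $X_0$ in $\sje^{ss}$. Comparison of symbols shows that $Z$ is the ramification divisor of $X_0$ and that $\Delta_0$ is its discriminant, up to a constant. So (2) applies, and $V$ has monodromy in $SL_2(\Z)$.

The ratio of two suitable solutions takes values in the upper half plane on $C_0-\Sigma$. It continues to do so on nearby fibres: near $\Sigma$ because $(\sC,L,D)$ is locally a product, and elsewhere by compactness. So $V$ defines a deformation $X_s$ of $X_0$. Its Picard--Fuchs operator is self-adjoint and has the same solutions as $D_s$, so is proportional to it.

Thus $\iota$ identifies $(H,F_s)$ with $(H^2_{prim}(X_s),H^{2,0}(X_s))$. For both quadratic forms, $F^\perp$ is spanned by $F$ and its first derivatives. So the forms differ by an automorphism of $H$ that preserves $F$, and they are proportional by Lemma \ref{scalar}. Finally $S\to\sje^{ss}$ is an immersion between spaces of dimension $N$, so it is a local isomorphism.

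Conversely, consider the period germ at a point of $\sje^{ss}$, with Picard--Fuchs operator $D^{PF}$. The lifts of the $\pd_a$ along which the classifying morphism is constant are the Schiffer variations of \cite{SB1}, and have a simple pole at $a$. By the argument of Step 3 above they are the $\delta_a$. So, for $f\in W$, formula (\ref{intr}) shows that $Df$ is exact. That is, $Df=D^{PF}f^*$ for some $f^*$.

The exponents of $D^{PF}$ are $(0,0)$ at the nodal fibres and $(0,2)$ on $Z$, so $f^*\in W$ as before. Comparison of the poles of order $4$ gives $y_a(f^*)=k_ay_a(f)$, with $k_a\ne0$ independent of $f$. So the diagonal matrix $(k_a)$ preserves the relations among the $u_a$. It therefore induces an endomorphism of $G$ with eigenvectors $u_a$. By Lemma \ref{scalar} all the $k_a$ are equal, and $D$ is proportional to $D^{PF}$.
\end{proof}

\end{document}
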